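\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Two-parameter sums and the forcing of stochastic block models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subgraph densities are polynomial features of a weighted matrix that do not change when a row and its column are split into copies. Grzesik, Kr\'al' and Pikhurko proved that the densities of graphs with at most $4q^2-q$ vertices determine every stochastic block model with $q$ blocks, and asked whether $o(q^2)$ vertices suffice. We show that $O(q^{9/5}\log^2q)$ vertices do. We also show that no linear bound holds: some models require $\Omega\bigl(q(\log q/\log\log q)^2\bigr)$ vertices.
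\end{abstract}

\tableofcontents

\section{Introduction}

A few \emph{subgraph densities} can determine the global structure of a large graph. The first instance is quasirandomness, which is forced by the densities of the edge and the $4$-cycle \cite{CGW}. Lov\'asz and S\'os \cite{LS} extended this to graphs made of $q$ parts, with quasirandom edges inside and between the parts. In statistics these are known as \emph{stochastic block models}. There, the size of the subgraphs that have to be counted is the number of vertices at which the model becomes identifiable \cite{AMR}.

The \emph{two-parameter sums signature} of Diehl and Schmitz \cite{DS} solves a similar problem for images. It consists of sums of monomials in the pixel values, indexed by matrices of exponents. These sums span an algebra. Applied to the mixed differences of an image, they determine it up to constants and up to warping, that is, the repetition of rows and columns.

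This article studies block models, in order to find out how large the subgraphs have to be.

\bigskip
\noindent\textbf{Related work}

\noindent
The bound of \cite{LS} on the number of vertices is $(10q)^q+q$. Lov\'asz \cite{Lov} lowered it to $4(2q+3)^8$, and Grzesik, Kr\'al' and Pikhurko \cite{GKP} to $4q^2-q$. If all blocks have different degrees, then $8q-4$ vertices suffice \cite{Spe}, and even $2q+1$ \cite{GKP}. Whether $o(q^2)$ vertices suffice in general is left as an open problem in \cite{GKP}. To our knowledge, the quadratic upper bound has not been improved since, and all known lower bounds are linear.

Several of our tools have predecessors. Sums of squares of rooted graphs, and determinants among them, are standard in this area \cite{LS,LSz2,GKP}. Replacing multiple edges by simple graphs is the subject of \cite{LSz1}. Lemma~\ref{lem:subgroup} is a group-theoretic version of Zemlyachenko's valence reduction, see \cite{Bab}. The lower bound combines the familiar extremal example for G\"obel's degree bound \cite{Goe} with parity gadgets in the style of \cite{CFI}. The proofs below do not depend on results from these papers.

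\bigskip
\noindent\textbf{Notation}

\noindent
We write $[n]=\{1,\dots,n\}$ and $S_n$ for its symmetric group. Graphs are finite and simple, logarithms are to base $2$, and implied constants are absolute. For a $q\times q$ matrix $w$, a vector $a\in\R^q$ and $g\in S_q$, let
\[
w^g:=(w_{g(i),g(j)})_{i,j},\qquad a^g:=(a_{g(i)})_i,\qquad \Aut(w):=\{g\in S_q\mid w^g=w\}.
\]
For a subgroup $H\le S_q$, the orbit of a vector is $a^H$. The orbit and the stabilizer of a point $x\in[q]$ are $Hx$ and $H_x$.

\subsection{Warping invariants and the main result}

A \textbf{kernel} is a bounded, symmetric, measurable function $U:[0,1]^2\to\R$. The \textbf{density} of a graph $F$ in $U$ is
\[
t(F,U):=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}U(x_i,x_j)\,dx .
\]
A \textbf{block model} $(w,a)$ with $q$ blocks consists of a real symmetric $q\times q$ matrix $w$ and positive weights $a_1,\dots,a_q$ with sum $1$. We identify it with any kernel that equals $w_{ij}$ almost everywhere on $A_i\times A_j$, for a partition of $[0,1]$ into sets $A_i$ of measure $a_i$.

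Repeating a row of $w$ together with its column, and dividing the weight between the two copies, changes no density. This is the counterpart of warping. Merging all equal rows gives the \textbf{normal form}, in which the rows are pairwise distinct. Two normal forms are \textbf{isomorphic} if they differ by a permutation of the blocks.

Let $k(q)$ be the least $k$ with the following property. Whenever $W$ is a block model with at most $q$ blocks, and $U$ is a kernel with $t(F,U)=t(F,W)$ for all $F$ with at most $k$ vertices, this equality holds for all $F$.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for all sufficiently large $q$,
\[
c\,q\left(\frac{\log q}{\log\log q}\right)^{2}\;\le\;k(q)\;\le\;C\,q^{9/5}\log^2q .
\]
In the upper bound, $U$ is a block model whose normal form is isomorphic to that of $W$. The lower bound is witnessed by two block models with entries in $[0,1]$.
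\end{theorem}

The completeness proof in \cite{DS} has three steps. One passes to the normal form. One then chooses an exponent matrix as large as the normal form itself, so that a single term of the sum survives. Finally, one reads off the data by raising one exponent at a time.

Our proof of the upper bound has a similar outline, and meets three obstacles.
\begin{enumerate}
\item Blocks are unordered. A sum of full size therefore still has $q!$ terms, and a polynomial has to select among them.
\item A simple graph uses each pair of vertices at most once. An exponent larger than one has to be paid for with additional vertices.
\item The weights are part of the data. Each vertex contributes only one factor $a_i$, so the degree in the weights has to stay below the number of vertices.
\end{enumerate}
The first two cost $O(q^{3/2}\log q)$ vertices. The third is a question in invariant theory, and it is responsible for both bounds in Theorem~\ref{thm:main}.

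\subsection{Illustrations of copying and of the cost of the weights}

Let $q=4$, and suppose that we can test whether four points lie in four different blocks. Let $(x_1,x_2,x_3,x_4)$ pass the test. If the tuples
\[
(x_1',x_2',x_3,x_4),\quad(x_1,x_2,x_3',x_4'),\quad(x_1',x_2,x_3',x_4),\quad(x_1,x_2',x_3,x_4')
\]
pass it too, then each $x_i'$ lies in the block of $x_i$. In general, about $2\log q$ tests copy all $q$ points at once. With $L$ such copies there are about $L^2$ edges available between any two blocks. Exponents of order $q$ thus need only $O(\sqrt q)$ copies.

No such saving is possible for the weights. Consider $m$ groups of $p$ blocks. Let the weights in the $i$-th group be the roots of $P(X)=c_i$, for one polynomial $P$ of degree $p$. A symmetric polynomial of degree $d$ in these roots has degree at most $d/p$ in $c_i$. Suppose that $\Aut(w)$ permutes each group arbitrarily, but permutes the groups only evenly. An invariant that notices the exchange of two groups must then involve $\prod_{i<j}(c_i-c_j)$. Its degree in the weights is at least $pm(m-1)/2$, although there are only $pm$ of them.

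Section~\ref{sec:sums} reduces the forcing problem to the weights, and Section~\ref{sec:invariants} treats the weights and proves Theorem~\ref{thm:main}. The longer proofs are collected in Section~\ref{sec:proofs}.

\section{Two-parameter sums of a block model}\label{sec:sums}

\begin{definition}
Let $F$ be a graph with $n$ distinguished, pairwise non-adjacent vertices, its \textbf{roots}. For a kernel $U$, integrating $\prod_{ij\in E(F)}U(x_i,x_j)$ over the other vertices gives a function of $x\in[0,1]^n$. A \textbf{rooted sum} of \textbf{cost} at most $N$ is a real linear combination $R$ of such graphs, each with at most $N$ vertices besides the roots. We write $R(x)$ for the corresponding function when the kernel is understood.
\end{definition}

In a block model, $R(x)$ depends only on the blocks that contain the $x_i$, so we regard $x$ as an element of $[q]^n$. For $n=q$ we call $x$ a \textbf{transversal} if it meets every block, that is, if $x\in S_q$.

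\subsection{Product rule}

The following standard fact takes the place of the quasi-shuffle identity of \cite{DS}.

\begin{lemma}\label{lem:product}
The product of rooted sums of costs at most $N$ and $N'$ is a rooted sum of cost at most $N+N'$. In particular, if $R$ has $n$ roots and cost at most $N$, then $\int R(x)^2\,dx$ is a linear combination of densities of graphs with at most $n+2N$ vertices. The coefficients do not depend on the kernel.
\end{lemma}

\begin{proof}
Glue the graphs along their roots. No multiple edge arises, because roots are not adjacent.
\end{proof}

Hence two block models are distinguished by a graph with at most $n+2N$ vertices as soon as $R$ vanishes identically in exactly one of them.

\subsection{Recognizing the normal form}

\begin{lemma}\label{lem:transversal}
For every $n\geq1$ there is a non-negative rooted sum $E_n$, with $n$ roots and of cost at most $3n$, such that the following hold.
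\begin{enumerate}
\item A kernel satisfies $\int E_n=0$ if and only if it is a block model with fewer than $n$ blocks.
\item In a normal form with $n$ blocks, $E_n$ is a positive constant on transversals and zero elsewhere.
\end{enumerate}
\end{lemma}

So graphs with $4(q+1)$ vertices detect whether a kernel has a normal form with exactly $q$ blocks.

\subsection{Exponent matrices}

On a transversal $x$ of a normal form $(u,b)$, we want to evaluate the monomials
\[
\prod_{i\le j}u_{x_i,x_j}^{\,\alpha_{ij}} .
\]
They are the terms of the full-size two-parameter sum with exponent matrix $\alpha$.

\begin{theorem}\label{thm:exponents}
Let $\Phi$ be a polynomial in the entries $X_{ij}$, $i\le j$, of a symmetric $q\times q$ matrix, of degree at most $5q$ in each variable. There is a rooted sum $R_\Phi$, with $q$ roots and of cost $O(q^{3/2}\log 2q)$, such that in every normal form $(u,b)$ with $q$ blocks
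\[
R_\Phi(x)=\begin{cases}\lambda\,\Phi(u^x)&x\in S_q,\\0&\text{otherwise,}\end{cases}
\]
where $\lambda>0$ depends only on $(u,b)$.
\end{theorem}

Exponents of this size are enough to single out one labelled matrix.

\begin{lemma}\label{lem:select}
Let $w,u$ be symmetric $q\times q$ matrices. There is a polynomial $\Phi$, of degree at most $5q$ in each variable, that is non-zero at $w$ and vanishes at every other matrix of the form $w^x$ or $u^x$ with $x\in S_q$.
\end{lemma}

\begin{proof}
The rows of all these matrices give at most $2q$ multisets. Fix $i$. For each of these multisets $\rho$ that differs from the multiset of the $i$-th row of $w$, choose an elementary symmetric polynomial $e$ that tells the two apart. Take the factor $e(X_{i1},\dots,X_{iq})-e(\rho)$, where $X_{ji}=X_{ij}$. The product of these factors over all $i$ has degree at most $4q$ in each variable. If it is non-zero at one of our matrices, then every row of that matrix is a rearrangement of the same row of $w$.

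It remains to multiply by $X_{ij}-v$, for all $i\le j$ and all values $v\ne w_{ij}$ that occur in the $i$-th row of $w$.
\end{proof}

\subsection{Reading off the weights}

Once the matrix is known, each factor $b_i$ costs a single vertex.

\begin{theorem}\label{thm:weights}
Let $w$ be a symmetric $q\times q$ matrix with distinct rows, and let $f$ be a polynomial in $q$ variables of total degree $d$. There is a rooted sum $R_f$, with $q$ roots and of cost $d+O(q^{3/2}\log2q)$, such that in every block model $(w,b)$
\[
R_f(x)=\lambda(x)\,f(b^x)\qquad\text{for all }x\in\Aut(w),
\]
with $\lambda(x)>0$.
\end{theorem}

Lemma~\ref{lem:transversal} and Theorems~\ref{thm:exponents} and~\ref{thm:weights} are proved in Section~\ref{sec:proofs-rooted}.

\section{Polynomial invariants of the weights}\label{sec:invariants}

It remains to separate two orbits of $\Aut(w)$ on $\R^q$ by a polynomial of small degree. For a general permutation group this can require degree $\binom q2$, as the alternating group shows. Automorphism groups of matrices behave better.

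\subsection{Separation of orbits}

\begin{theorem}\label{thm:upper}
Let $w$ be a symmetric $q\times q$ matrix and $G=\Aut(w)$. Let $a,b\in\R^q$ with $a^G\neq b^G$. Then some polynomial of degree $O(q^{9/5}\log^22q)$ vanishes identically on exactly one of $a^G$ and $b^G$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is $c>0$ such that the following exist for every sufficiently large $q$:
\begin{enumerate}
\item a symmetric matrix $w$ with at most $q$ rows, all distinct, and with entries in $[0,1]$;
\item positive weight vectors $a,b$ with sum $1$ that lie in different orbits of $\Aut(w)$, such that $f(a)=f(b)$ for every $\Aut(w)$-invariant polynomial $f$ of degree less than $c\,q(\log q/\log\log q)^2$.
\end{enumerate}
\end{theorem}

The proofs are given in Sections~\ref{sec:proofs-upper} and~\ref{sec:proofs-lower}.

\subsection{Forcing and identifiability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
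For the upper bound we may assume that $W=(w,a)$ is a normal form with exactly $q$ blocks. Let $U$ have the same densities as $W$ for all graphs with at most $Cq^{9/5}\log^22q$ vertices, where $C$ is large. By Lemma~\ref{lem:transversal}, $U$ has a normal form $(u,b)$ with exactly $q$ blocks.

Take $\Phi$ from Lemma~\ref{lem:select}. The rooted sum $R_\Phi$ does not vanish identically in $W$. By Lemma~\ref{lem:product} the same holds in $U$, so $u^x=w$ for some $x\in S_q$. After relabelling we may assume $u=w$. In both models, $R_\Phi(x)$ is now non-zero exactly for $x\in G:=\Aut(w)$.

Suppose that $a^G\ne b^G$, and take $f$ from Theorem~\ref{thm:upper}. By Theorem~\ref{thm:weights}, the product $R_\Phi R_f$ vanishes identically in exactly one of $W$ and $U$. Its cost is $O(q^{9/5}\log^22q)$, which contradicts Lemma~\ref{lem:product}. Hence $b\in a^G$, and the two normal forms are isomorphic.

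For the lower bound, take $w,a,b$ from Theorem~\ref{thm:lower}. The density
\[
t(F,(w,a))=\sum_{\varphi}\;\prod_{i\in V(F)}a_{\varphi(i)}\prod_{ij\in E(F)}w_{\varphi(i),\varphi(j)},
\]
where $\varphi$ runs over all maps from $V(F)$ to the blocks, is an $\Aut(w)$-invariant polynomial in $a$ of degree at most $|V(F)|$. So $(w,a)$ and $(w,b)$ agree on all graphs with fewer than $c\,q(\log q/\log\log q)^2$ vertices. They are non-isomorphic normal forms, so by the first part some larger graph distinguishes them.
\end{proof}

A block model $W$ with entries in $[0,1]$ defines a random graph on $[k]$. The vertices choose their blocks independently according to $a$, and the edges then appear independently with the probabilities given by $w$.

\begin{corollary}
For some $k=O(q^{9/5}\log^2q)$, the law of this random graph determines the normal form of every stochastic block model with at most $q$ blocks, up to isomorphism. This fails for $k=o\bigl(q(\log q/\log\log q)^2\bigr)$.
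\end{corollary}

\begin{proof}
The random graph contains a given graph $F$ on $[k]$ with probability $t(F,W)$. By inclusion--exclusion, its law carries the same information as the densities of graphs with at most $k$ vertices.
\end{proof}

\section{Technical details and proofs}\label{sec:proofs}

\subsection{Rooted sums}\label{sec:proofs-rooted}

\begin{proof}[Proof of Lemma~\ref{lem:transversal}]
For a sequence $I=(I_1,\dots,I_n)$ of subsets of $[n-1]$, put
\[
D_I(x;y):=\det\Bigl(\prod_{l\in I_j}U(x_i,y_l)\Bigr)_{i,j\in[n]},\qquad
K_I(x,x'):=\int D_I(x;y)\,D_I(x';y)\,dy,
\]
and
\[
E_n(x):=\sum_I\int K_I(x,x')^2\,dx' .
\]
Write the square with two independent copies of $y$, and expand the determinants. No pair of vertices is used twice, and no two roots are adjacent. So $E_n$ is a non-negative rooted sum of cost at most $n+2(n-1)$.

As an integral operator, $K_I$ is $D_ID_I^*$. Hence $\int E_n=0$ if and only if every $D_I$ vanishes almost everywhere. This is the case in a block model with fewer than $n$ blocks, since then two rows of each determinant coincide.

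Now fix $x$ such that the functions $U(x_i,\cdot)$ are pairwise distinct in $L^2$. We claim that some $D_I(x;\cdot)$ is non-zero on a set of positive measure. Let $Z\subseteq\R^n$ be the support of the distribution of $(U(x_i,y))_{i}$ for uniform $y\in[0,1]$. Any two coordinates differ on some element of $Z$. Under the entrywise product, $Z$ therefore generates $\R^n$ as a unital algebra.

Start with $v_1=(1,\dots,1)$ and $I_1=\emptyset$. Suppose that independent vectors $v_1,\dots,v_j$ have been chosen, with $j<n$. Their span is not invariant under multiplication by $Z$. So there are $z_j\in Z$ and $i\le j$ such that $v_{j+1}:=z_jv_i$ lies outside the span, and we set $I_{j+1}:=I_i\cup\{j\}$. In the end, the vectors $v_j=\prod_{l\in I_j}z_l$ have a non-zero determinant. This persists in a neighbourhood of $(z_1,\dots,z_{n-1})$, which has positive probability. The claim follows.

Assume $\int E_n=0$. By the claim, $n$ random rows $U(x_i,\cdot)$ are almost surely not pairwise distinct. So the distribution of $U(x,\cdot)$ in the separable space $L^2$ has fewer than $n$ points in its support. Let $A_1,A_2,\dots$ be their preimages. On $A_i\times A_j$, the kernel is almost everywhere a function of the second variable alone, and by symmetry of the first alone. It is thus constant there, which proves part~1.

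In a normal form with $n$ blocks, $D_I(x;y)$ is alternating in $x$. Hence $E_n$ vanishes off the transversals and is constant on them. The constant is positive by the claim.
\end{proof}

\begin{lemma}\label{lem:copy}
There is a rooted sum $Q(x,x')$, with $2q$ roots and of cost $O(q\log2q)$, with the following property. In every normal form with $q$ blocks there is $\kappa>0$ such that, for all $x\in S_q$ and $x'\in[q]^q$, we have $Q(x,x')=\kappa$ if $x'=x$ and $Q(x,x')=0$ otherwise.
\end{lemma}

\begin{proof}
Label the elements of $[q]$ by distinct binary strings of length $\lceil\log q\rceil$. For every position and every bit value, let $B$ be the set of elements whose label has this value at this position. Let $x^{(B)}$ be the tuple that agrees with $x'$ on $B$ and with $x$ elsewhere. Put $Q(x,x'):=\prod_BE_q(x^{(B)})$.

If $x^{(B)}$ is a transversal, then $\{x_i'\mid i\in B\}=\{x_i\mid i\in B\}$. The sets $B$ that contain $i$ intersect in $\{i\}$. So $Q(x,x')\ne0$ forces $x'=x$, and Lemma~\ref{lem:transversal} gives the value in that case.
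\end{proof}

For the rest of this subsection, let
\[
s:=\lceil\sqrt q\,\rceil,\qquad L:=4s+2 .
\]
By \textbf{attaching $L$ layers} we mean introducing new vertices $x^1,\dots,x^L$, each a $q$-tuple, together with the factor $E_q(x)\prod_{\ell}Q(x,x^\ell)$. This costs $O(q^{3/2}\log2q)$, and it creates no edge between two vertices of the layers. In a normal form with $q$ blocks, integrating over the layers gives zero unless $x\in S_q$. For $x\in S_q$ it substitutes $x^\ell=x$ for all $\ell$, and it multiplies by a positive constant. Indeed, each layer contributes $\kappa$ times the product of all weights.

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Attach $L$ layers. For $i\le j$ there are $\binom L2\ge5q$ pairs $\{x_i^\ell,x_j^{\ell'}\}$ with $\ell<\ell'$, and different $(i,j)$ give different pairs. For a monomial $\prod X_{ij}^{\alpha_{ij}}$ of $\Phi$, make $\alpha_{ij}$ of these pairs into edges. The constant from the layers is the same for all monomials, so the corresponding linear combination is as required.
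\end{proof}

To read a weight, we have to recognize the block of a new vertex from its edges. The layers alone may not suffice, since many rows of $w$ can differ in one column only. The next lemma shows that $q$ further vertices do.

Let $w_j:[q]\to\R$ be the column $z\mapsto w_{zj}$, and let $\delta_i$ be the indicator function of $i$. Let $\mathcal F_0\subseteq\R^{[q]}$ be the space of polynomials in $w_1,\dots,w_q$ of degree at most $L$ in each variable. Call $j$ \textbf{accessible} if $\delta_j\in\mathcal F_0$.

\begin{lemma}\label{lem:interpolation}
Let $w$ be symmetric with distinct rows. There are accessible $j_1,\dots,j_r$, not necessarily distinct and with $r\le q$, such that the spaces $\mathcal F_l:=\mathcal F_{l-1}+w_{j_l}\mathcal F_{l-1}$ satisfy $\mathcal F_r=\R^{[q]}$.
\end{lemma}

\begin{proof}
Choose accessible $j_l$ for as long as the dimension can be increased. After $r\le q$ steps, $\mathcal F_r$ is invariant under multiplication by every accessible column. We show that it contains every $\delta_i$.

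For $z\ne i$ let $D(i,z):=\{j\mid w_{ij}\ne w_{zj}\}$, which is not empty. For each $j\in D(i,z)$, the factor $w_j-w_{zj}$ vanishes at $z$ but not at $i$. A product of such factors that covers every $z\ne i$ is a non-zero multiple of $\delta_i$. Call $z\neq i$ \emph{close} to $i$ if $|D(i,z)|\le s$, and \emph{far} from $i$ otherwise.

The far points can be covered with at most $s$ factors per column. To see this, treat them one at a time. If all columns in $D(i,z)$ had already been used $s$ times, more than $s^2\ge q$ points would have been treated. Consequently, every $i$ with at most $2s$ close points is accessible, as $3s\le L$.

Next, let $j$ be inaccessible. We claim that $w_j$ takes at most $2s+2$ values on the points close to any given $i$. Let $Z$ be a set of points close to $i$ on which $w_j$ is injective, and let $Y$ be a set of $2s$ points close to $j$. For $y\in Y$, symmetry of $w$ shows that the columns $w_y$ and $w_j$ differ in at most $s$ places. So $w_y$ takes distinct values on at least $|Z|-s$ points of $Z$. Thus $y\in D(i,z)$ for at least $|Z|-s-1$ points $z\in Z$. Counting these pairs $(y,z)$ gives
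\[
2s\,(|Z|-s-1)\le s\,|Z|,
\]
that is, $|Z|\le2s+2$.

Now fix $i$. Cover the far points as above. For each inaccessible $j$, take one factor $w_j-v$ for every value $v\ne w_{ij}$ that $w_j$ takes on the points close to $i$. The product so far has degree at most $3s+2\le L$ in each column, so it lies in $\mathcal F_0$. Every point that is not yet covered differs from $i$ in an accessible column. Multiplying by the corresponding factors does not lead out of $\mathcal F_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Attach $L$ layers, and let $x\in\Aut(w)$. If a new vertex lies in the block $x_z$, then an edge from it to a vertex in the block $x_j$ has the value $w_{x_z,x_j}=w_j(z)$. By joining the new vertex to the layers and taking linear combinations, we can therefore weight it by any function of $z$ in $\mathcal F_0$.

Introduce vertices $y_1,\dots,y_r$, and weight $y_l$ by $\delta_{j_l}$. This confines $y_l$ to the block $x_{j_l}$, and contributes the positive factor $\prod_lb_{x_{j_l}}$. A further vertex, joined to the layers and to the $y_l$, can now be weighted by any function in $\mathcal F_r$. With the weight $\delta_i$ it contributes the factor $b_{x_i}$.

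A monomial of $f$ is thus obtained from at most $d$ further vertices, which all share the same layers and the same $y_l$. The factor contributed by the layers and the $y_l$ does not depend on the monomial.
\end{proof}

\subsection{Separating orbits in subquadratic degree}\label{sec:proofs-upper}

We prove Theorem~\ref{thm:upper}. Put
\[
m:=\lceil q^{2/5}\rceil,\qquad p:=\lceil q^{1/5}\rceil .
\]
The plan is to pass to a subgroup of moderate index whose large orbits come from small pieces that can be permuted freely. On these pieces we only determine how often each pattern of weights occurs, since putting them in order would cost a quadratic degree.

For $H\le G$ and $x\in[q]$, let
\[
N_H(x):=\bigl\{y\in[q]\;\big|\;|H_xy|\le\tfrac12|Hy|\bigr\}.
\]
The $H$-orbit of the pair $(x,y)$ has $|Hx|\,|H_xy|$ elements. So $y\in N_H(x)$ says that this orbit covers at most half of $Hx\times Hy$. The relation is therefore symmetric and $H$-invariant. We call the connected components of the graph it defines simply \textbf{components}.

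\begin{lemma}\label{lem:subgroup}
There is a set of $r\le(q\log q)/m$ points whose pointwise stabilizer $H$ in $G$ has the following properties.
\begin{enumerate}
\item If $|Hx|\ge2m^2$, then the component of $x$ has at most $m$ points.
\item If $g\in S_q$ agrees on each component with some element of $H$, then $g\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $H=G$. As long as $|N_H(x)|>m$ for some $x$, replace $H$ by $H_x$. The quantity $\sum_y\log|Hy|$ lies between $0$ and $q\log q$, and it drops by more than $m$ in every step. So after $r\le(q\log q)/m$ steps, all sets $N(x):=N_H(x)$ have at most $m$ elements.

Let $|Hx|\ge2m^2$, so that $x\in N(x)$. Suppose that $y\in N(x)$ and $z\in N(y)$. For $h\in H_z$ we have $hy\in N(z)$ and $hx\in N(hy)$. Therefore $|H_zx|\le m^2\le\frac12|Hx|$, which means $z\in N(x)$. Thus $N(x)$ is the whole component of $x$, and part~1 follows.

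If $x$ and $y$ lie in different components, then $(x,y)$ belongs to the unique $H$-orbit that covers more than half of $Hx\times Hy$. So $w_{xy}$ depends only on $Hx$ and $Hy$. A permutation $g$ as in part~2 permutes the components and keeps each point in its $H$-orbit. It therefore preserves the entries of $w$ between different components. It preserves the entries inside a component by assumption, so $g\in G$. It also fixes the $r$ chosen points, so $g\in H$.
\end{proof}

Part~2 is the only place where we use that $G$ is the full automorphism group of a matrix.

Fix this $H$. Call a component \textbf{small} if it has at most $p$ points, and \textbf{large} otherwise. Let $K_1,\dots,K_t$ be an $H$-orbit of small components, and choose $h_l\in H$ with $h_lK_1=K_l$. Let $A$ be the permutation group induced on $K_1$ by its setwise stabilizer in $H$. The \textbf{type} of $v\in\R^q$ at $K_l$ is the $A$-orbit of the restriction of $v^{h_l}$ to $K_1$. Let $\mu_\tau(v)$ be the number of $l$ for which this type is $\tau$. These multiplicities are $H$-invariant. We make this definition separately for each $H$-orbit of small components.

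\begin{lemma}\label{lem:types}
If $v,v'\in\R^q$ agree on all large components and have the same multiplicities of all types, then $v'\in v^H$.
\end{lemma}

\begin{proof}
In each orbit of small components, choose a bijection $l\mapsto l'$ such that the type of $v'$ at $K_l$ is the type of $v$ at $K_{l'}$. Then some $g_l\in H$ maps $K_l$ to $K_{l'}$ and satisfies $v'=v^{g_l}$ on $K_l$. Let $g$ agree with $g_l$ on each $K_l$, and with the identity on the large components. Then $v'=v^g$, and $g\in H$ by Lemma~\ref{lem:subgroup}.
\end{proof}

Let $V:=a^G\cup b^G$. The entries of the vectors in $V$ take at most $2q$ values in total. The next lemma allows us to keep either side of a split by multiplicity.

\begin{lemma}\label{lem:split}
Let $\tau$ be a type that occurs in $V$ at the components $K_1,\dots,K_t$, and let $0\le\mu\le t$. There are polynomials $P_1,P_2$ of degree at most $4pq$ such that, for all $v\in V$,
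\[
P_1(v)\ne0\iff\mu_\tau(v)\ne\mu,\qquad P_2(v)\ne0\iff\mu_\tau(v)\le\mu .
\]
\end{lemma}

\begin{proof}
Let $n:=|K_1|\le p$. On $V$, the indicator that $n$ given coordinates take given values is a product of Lagrange polynomials, of total degree at most $2qn$. The function $\mu_\tau$ is a sum of such indicators, and we take $P_1:=\mu_\tau-\mu$.

The $A$-invariant polynomials of degree at most $2n^2$ separate any two $A$-orbits in $\R^{K_1}$. Indeed, the entries in the two orbits take at most $2n$ values, so we may interpolate the indicator of one vector as before and sum it over $A$. Let $\phi$ be the sum of $(f-f(\tau))^2$, where $f$ runs over a basis of these invariants. Then $\phi$ is non-negative, has degree at most $4n^2$, and vanishes exactly on $\tau$.

Let $P_2$ be the elementary symmetric polynomial of degree $t-\mu$ in the $t$ non-negative numbers $\phi(v^{h_l}|_{K_1})$. It is non-zero if and only if at most $\mu$ of them vanish. Since $tn\le q$, its degree is at most $4n^2t\le4pq$.
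\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We build the polynomial as a product. At each stage, the \emph{survivors} are the vectors of $V$ at which the current product is non-zero. There will always be at least one.

\emph{Small components.} In this phase the survivors form a union of $H$-orbits. Initially there are at most $2[G:H]\le2q^r$ orbits. Suppose that some $\mu_\tau$ is not constant on the survivors, and let $\mu$ be its minimum there. Then the polynomials $P_1$ and $P_2$ of Lemma~\ref{lem:split} keep complementary, non-empty sets of surviving orbits. Multiply by one that keeps at most half. After at most $1+r\log q$ steps, all survivors have the same multiplicities. The degree used is at most
\begin{equation}\label{eq:small}
4pq\,(1+r\log q).
\end{equation}

\emph{Large components.} There are at most $q/p$ of them. Choose one point in each, and let $H'$ be the pointwise stabilizer of these points in $H$. Then $V$ consists of at most $2q^{r+q/p}$ orbits of $H'$. Every point $x$ of a large component satisfies $|H'x|\le2m^2$. This is clear if $|Hx|<2m^2$. Otherwise it follows from part~1 of Lemma~\ref{lem:subgroup}, because $H'$ preserves the component of $x$.

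Treat these points $x$ one after another. Suppose that the survivors meet $M$ orbits of $H'$, and that their $x$-th coordinate takes $\nu\le2q$ values. On a single $H'$-orbit this coordinate takes at most $2m^2$ values. Hence some value is taken by survivors from at most $2m^2M/\nu$ orbits. Keep exactly the survivors with this value, by a factor of degree $\nu-1$ in the $x$-th variable.

The number $M$ never increases, and it is at least halved whenever $\nu\ge4m^2$. So the degree used in this phase is at most
\begin{equation}\label{eq:large}
4m^2q+2q\,\bigl(1+(r+q/p)\log q\bigr).
\end{equation}

By Lemma~\ref{lem:types}, the final survivors lie in a single $H$-orbit, and hence in only one of $a^G$ and $b^G$. Since $r\le q^{3/5}\log q$, both \eqref{eq:small} and \eqref{eq:large} are $O(q^{9/5}\log^22q)$.
\end{proof}

\subsection{Orbits that need superlinear degree}\label{sec:proofs-lower}

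We prove Theorem~\ref{thm:lower} by nesting the example from the introduction. In this subsection,
\[
m:=\Bigl\lfloor\frac{\log q}{2\log\log q}\Bigr\rfloor,\qquad
h:=\Bigl\lfloor\frac{\log q}{3\log\log q}\Bigr\rfloor,\qquad
p:=\Bigl\lfloor\frac{q}{4m^h}\Bigr\rfloor .
\]
For large $q$ we have $m^h\le q^{1/3}$ and $m!\,2^m\le(2m)^m\le\sqrt q\le p$. Put
\[
n_j:=p\,m^j,\qquad d_j:=\tfrac12\,j\,(m-1)\,n_j .
\]
Then $q/5\le n_h\le q/4$, and so $d_h=\Omega\bigl(q(\log q/\log\log q)^2\bigr)$.

Let $\mathcal T_0$ be a root with $p$ leaves, and let $\mathcal T_j$ be a root with $m$ ordered copies of $\mathcal T_{j-1}$ below it. So $\mathcal T_j$ has $n_j$ leaves. We call its other vertices \textbf{nodes}, and say that the root of a copy of $\mathcal T_i$ has height $i$.

Let $\Gamma_j$ be the automorphism group of the rooted tree $\mathcal T_j$. At a node $v$ of positive height, an element $g\in\Gamma_j$ maps the ordered children of $v$ to those of $gv$ by a permutation in $S_m$. Let $\chi_j(g)$ be the product of the signs of all these permutations. This is a character of $\Gamma_j$, and $\chi_0$ is trivial.

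\begin{lemma}\label{lem:gadget}
There is a symmetric matrix $w$ with at most $q$ rows, all distinct, and with entries in $[0,1]$, which has the following property. Its index set contains the leaves of $\mathcal T_h$, and $\Aut(w)$ preserves the set of leaves and induces the group $\ker\chi_h$ on it.
\end{lemma}

\begin{proof}
We extend $\mathcal T_h$ to a graph with coloured vertices and edges. Join each node $v$ to two new vertices $v^+$ and $v^-$. Now let $v$ have positive height and children $u_1,\dots,u_m$. For each $\pi\in S_m$ and $\varepsilon\in\{\pm\}^m$, add a vertex $(v,\pi,\varepsilon)$. Join it to $u_{\pi(i)}^{\varepsilon_i}$ by an edge of colour $i$, for every $i\in[m]$. Join it also to $v^{\eta}$, where $\eta=\sgn(\pi)\,\varepsilon_1\cdots\varepsilon_m$. All edges without an assigned colour get the colour $0$.

Colour the vertices according to their kind and the height of their node. The vertices $v^+$ and $v^-$ get different colours if $v$ has height $0$ or is the root, and the same colour otherwise. There are at most $2m^h$ nodes. So the number of vertices is at most $n_h+2m^h(3+p)\le4n_h\le q$.

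Every automorphism of this graph restricts to some $g\in\Gamma_h$. Let $\sigma(v)$ be the product of the signs of the permutations of $g$ at $v$ and at the nodes below $v$, so that $\sigma(v)=+$ at height $0$. We claim that $v^\eta$ is mapped to $(gv)^{\sigma(v)\eta}$. At height $0$ this is forced by the colours. At a higher node, let $\rho$ be the permutation of $g$ at $v$. The vertex $(v,\pi,\varepsilon)$ is determined by its edges of colours $1,\dots,m$. By induction it is therefore mapped to
\[
\bigl(gv,\;\rho\pi,\;(\sigma(u_{\pi(i)})\,\varepsilon_i)_i\bigr).
\]
This multiplies $\eta$ by $\sgn(\rho)\prod_i\sigma(u_i)=\sigma(v)$, as claimed. The colours at the root now force $\chi_h(g)=1$. Conversely, the same formulas extend every $g\in\ker\chi_h$ to an automorphism.

Finally, encode the graph by a matrix $w$. Off the diagonal, use $0$ for non-edges and distinct numbers in $(0,\frac12)$ for the edge colours. On the diagonal, use distinct numbers in $(\frac12,1)$ for the vertex colours. The rows are distinct, because only diagonal entries exceed $\frac12$.
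\end{proof}

Let $T_n$ be the Chebyshev polynomial of degree $n$. For $c\in(-1,1)$, the equation $T_n(X)=c$ has $n$ distinct roots, all in $(-1,1)$. Their first $n-1$ elementary symmetric functions do not depend on $c$, and the last one is affine in $c$. Hence
\begin{equation}\label{eq:cheb}
\parbox{0.82\textwidth}{a symmetric polynomial of degree at most $d$ in these roots is a polynomial of degree at most $d/n$ in $c$.}
\end{equation}

Define vectors $B_j(c)$, indexed by the leaves of $\mathcal T_j$, as follows. Let $B_0(c)$ list the roots of $T_p(X)=c$ in increasing order. Let
\[
B_j(c):=\bigl(B_{j-1}(c_1),\dots,B_{j-1}(c_m)\bigr),
\]
where $c_1<\dots<c_m$ are the roots of $T_m(X)=c$. Since $T_m\circ T_n=T_{mn}$, the entries of $B_j(c)$ are the $n_j$ roots of $T_{n_j}(X)=c$. In particular, they are pairwise distinct.

Call a polynomial $f$ in the leaf variables of $\mathcal T_j$ \textbf{semi-invariant} if $f(y^g)=\chi_j(g)f(y)$ for all $g\in\Gamma_j$.

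\begin{lemma}\label{lem:semi}
For each $j$ there is a nowhere vanishing function $\Delta_j$ on $(-1,1)$ with the following property. For every semi-invariant $f$ of degree at most $d$, the quotient $f(B_j(c))/\Delta_j(c)$ is a polynomial in $c$ of degree at most $(d-d_j)/n_j$. In particular, it is zero if $d<d_j$.
\end{lemma}

\begin{proof}
For $j=0$ this is \eqref{eq:cheb}, with $\Delta_0=1$.

Let $j\ge1$. Average the monomials of $f$ over $\Gamma_{j-1}^m$ against the character $\chi_j$. This writes $f$ as a sum of products $f_1\cdots f_m$, where $f_i$ is a homogeneous semi-invariant of the $i$-th subtree and the degrees add up to at most $d$. By induction, for arbitrary $c_1,\dots,c_m\in(-1,1)$,
\[
f\bigl(B_{j-1}(c_1),\dots,B_{j-1}(c_m)\bigr)=P(c_1,\dots,c_m)\prod_i\Delta_{j-1}(c_i),
\]
where $P$ is a polynomial of degree at most $(d-m\,d_{j-1})/n_{j-1}$.

Exchanging two subtrees changes the sign of $f$, so $P$ is alternating. It is therefore the product of $\prod_{i<l}(c_l-c_i)$ and a symmetric polynomial of degree at most
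\[
\frac{d-m\,d_{j-1}}{n_{j-1}}-\binom m2=\frac{d-d_j}{n_{j-1}} .
\]
Now let $c_1<\dots<c_m$ be the roots of $T_m(X)=c$, and apply \eqref{eq:cheb}. The statement follows with $\Delta_j(c):=\prod_{i<l}(c_l-c_i)\prod_i\Delta_{j-1}(c_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $w$ from Lemma~\ref{lem:gadget}. For a vector $y$ indexed by the leaves, let $a(y)$ give the weight $(2+y_i)/Z$ to the leaf $i$, and the weight $1/Z$ to every other index. The constant $Z$ is chosen such that $a(B_h(0))$ has sum $1$. Let $\theta\in\Gamma_h$ be the involution that exchanges two subtrees of the root and keeps their internal order, so that $\chi_h(\theta)=-1$. Put
\[
a:=a\bigl(B_h(0)\bigr),\qquad b:=a\bigl(B_h(0)^\theta\bigr).
\]
Both vectors are positive with sum $1$. The leaf weights are distinct, so an automorphism of $w$ that takes $a$ to $b$ would induce $\theta$ on the leaves. By Lemma~\ref{lem:gadget} there is none.

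Let $f$ be $\Aut(w)$-invariant and of degree less than $d_h$. Then $y\mapsto f(a(y))$ is invariant under $\ker\chi_h$, which has index two in $\Gamma_h$. Hence $y\mapsto f(a(y))-f(a(y^\theta))$ is semi-invariant. By Lemma~\ref{lem:semi} it vanishes at $B_h(0)$, that is, $f(a)=f(b)$.
\end{proof}

\section{Conclusions and outlook}

Theorem~\ref{thm:main} shows that the number of vertices needed to force a block model is subquadratic, which answers the question of \cite{GKP}, and that it is not linear. The matrix of a normal form is recovered from its full-size two-parameter sums, and graphs with $O(q^{3/2}\log q)$ vertices suffice for this. The weights lead to the separating invariants of its automorphism group.

The order of growth of $k(q)$ remains undetermined. We close with three questions.
\begin{itemize}
\item The gadget in Lemma~\ref{lem:gadget} is exponentially large in $m$, which limits the gain to a power of $\log q$. \emph{Is $k(q)$ at most $q$ times a power of $\log q$?}

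\item The two models in the lower bound have the same matrix and differ only in their weights. \emph{Do $O(q)$ vertices determine the matrix of the normal form?}

\item Theorem~\ref{thm:upper} fails for the alternating group, and its proof uses that $G$ is defined by binary relations. \emph{What degree is needed for the automorphism groups of tensors with a fixed number of indices, and what follows for block models of hypergraphs?}
\end{itemize}

\end{document}
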